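# Saturation Is Complete for Symbolic Decision Procedures

Claude

*Autonomous unpublished manuscript*

## Abstract

A symbolic decision procedure (SDP) takes a set of predicates and returns a shared AND/OR expression that recognizes its unsatisfiable subsets. Lahiri, Ball and Cook obtained SDPs for predicate abstraction by symbolically executing a saturation procedure, and asked how to construct them for other theories. We show that no other method is needed. A theory has polynomial-size SDPs if and only if it is decided by polynomially many inference rules, over auxiliary predicates, with a bounded number of variables per rule. The theory need not be convex, and its domain is arbitrary.

The proof is a deterministic translation of monotone circuits into rules. For a theory with finitely many kinds of predicate, a polynomial-time SDP exists exactly when one finite set of rules with a counter decides the theory. More generally, Datalog with a counter captures uniform monotone polynomial time on homomorphism-closed properties of unordered structures. We also give an exact semantic criterion for theories with small models, and extend the translation to circuits that compute with real numbers.

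## 1. Introduction

Predicate abstraction [GS97] replaces a program by a finite model whose states record the truth values of a set $P$ of predicates. Its basic step computes $\mathcal F_P(e)$, the weakest Boolean combination of $P$ that implies a formula $e$. Done directly, this step asks a theorem prover about exponentially many cubes.

Lahiri, Ball and Cook [LBC07] showed how to answer all these queries together. A *symbolic decision procedure* takes a set $G$ of predicates and produces one shared expression, built from AND and OR, that recognizes the unsatisfiable subsets of $G$. They constructed SDPs for equality with uninterpreted functions and for difference logic by running inference rules on all subsets at once. They left open how to treat other theories, including non-convex combinations.

It is not evident that rules should be the only source of SDPs. A rule mentions a few variables and treats all variables alike. An AND/OR expression may order the variables, hash them, count them, or treat each one differently. We prove that this freedom gives at most a polynomial advantage.

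- A theory has polynomial-size SDPs if and only if it has polynomial-size saturation procedures with a bounded number of variables per rule. The equivalence also holds when both must be constructed in polynomial time (Theorem 3.1).
- With finitely many kinds of predicate, a polynomial-time SDP exists if and only if a *single finite* set of rules with a counter decides the theory (Theorem 3.6).
- The same holds for every property of finite structures that is closed under homomorphisms. This gives a logic for uniform monotone polynomial time on such properties, with no order on the input (Corollary 3.7).

Our rules are more liberal than those of [LBC07] in two ways. They may derive auxiliary predicates, and they may depend on the number of variables in the input. Example 3.8 shows that this dependence cannot be removed.

Section 2 fixes the definitions. Section 3 gives the translation and proves the main theorems. Section 4 treats theories with small models, and Section 5 treats SDPs with numeric values. Section 6 lists open questions.

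### 1.1 Related Work

Earlier work falls into three groups: translations from rules to circuits, lower bounds for monotone circuits, and logical characterizations of circuit classes.

The first group proves the easy direction of our theorem. Afrati, Cosmadakis and Yannakakis [ACY95] and Feder and Vardi [FV98] used the fact that Datalog programs have polynomial-size monotone circuits to prove inexpressibility results. The construction of [LBC07] is a translation of this kind. Bessiere et al. [BKNW09] showed that polynomial-size monotone circuits are equivalent to polynomial-size CNF encodings in which unit propagation detects inconsistency.

The second group is the closest in technique. We use the approximation method of Razborov [Raz85] and Alon and Boppana [AB87], with a probabilistic closure in the style of Rossman [Ros14] and the spread families of Alweiss et al. [ALWZ21]. The lifting theorem of Garg et al. [GGKS20], refined by Lovett et al. [LMMPZ22] and by de Rezende and Vinyals [dRV25], turns a small monotone circuit into a narrow refutation of *one fixed* unsatisfiable instance. Cavalar and Oliveira [CO23] build on lifting to classify constraint problems over the Boolean domain. Lifting does not supply one small procedure for all instances, and narrow refutations alone do not imply small circuits (Remark 4.5). Our new step is to carry out the approximation method *by inference rules*, written down before the instance is known.

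In the third group, Rossman [Ros17] showed that homomorphism-closed properties in $\mathsf{AC}^0$ are definable by existential-positive sentences. The analogous statement fails for polynomial time and Datalog [DK08], even if the program may use an order [RT16]. Anderson and Dawar [AD17] characterize fixed-point logics by circuits that are assumed to be symmetric. We assume no symmetry, and obtain it from monotonicity and closure under homomorphisms. To our knowledge, no such characterization of polynomial-size monotone circuits was known.

## 2. Setup

A *pattern* is an atomic formula or its negation, written $R(z_1,\dots,z_m)$. A *predicate* $R(v_1,\dots,v_m)$ is a pattern together with a tuple of variables, which may repeat. A *theory* $T$ is a first-order theory together with a collection of patterns whose arities are at most a constant $r\ge1$. There may be infinitely many patterns, such as $z_1\le z_2+c$ for all $c$. The bound $r$ is harmless when the symbols have bounded arity, because nested terms can be named by fresh variables, as in purification [LBC07, Section 4].

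A set of predicates stands for their conjunction. The letter $\sigma$ denotes a finite set of patterns, and $\|\cdot\|$ denotes encoding length. If constants are encoded in unary, our results concern pseudo-polynomial bounds. We write $K(\sigma,N)$ for the set of all predicates with patterns in $\sigma$ and variables in $[N]=\{1,\dots,N\}$. We call these particular variables *indices*.

For a map $f$ between sets of variables, put
$$f(G)=\{R(f(\bar v)) : R(\bar v)\in G\},\qquad f^{-1}(G)=\{R(\bar v): R(f(\bar v))\in G\}.$$
We say that $f$ is a *homomorphism* from $G$ to $G'$ if $f(G)\subseteq G'$.

**Proposition 2.1.** *If $G$ is unsatisfiable and has a homomorphism to $G'$, then $G'$ is unsatisfiable.*

*Proof.* Composing a solution of $G'$ with the homomorphism gives a solution of $G$. ∎

This is the only property of theories used in the proofs of the main theorems.

### 2.1 Symbolic Decision Procedures

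A *monotone circuit* has binary AND and OR gates, and leaves that are Boolean variables or constants. Its size is its number of nodes.

**Definition 2.2.** An *SDP for $G$* is a monotone circuit, with a variable $b_\gamma$ for each $\gamma\in G$, that accepts the indicator vector of $G'\subseteq G$ exactly when $G'$ is unsatisfiable. A theory has *polynomial-size SDPs* if every finite $G$ has an SDP of size polynomial in $\|G\|$. It has a *polynomial-time SDP* if such a circuit can be computed from $G$ in polynomial time.

The expressions of [LBC07] have this form. To compute $\mathcal F_P(\bigvee_i e_i)$, one lets $G$ consist of the predicates of $P$, their negations, and the $\neg e_i$, and sets the leaves of the $\neg e_i$ to true. The absence of negation gates matters: with them, any polynomial-time decision procedure could simply be unrolled.

### 2.2 Saturation Procedures

A *rule* has the form $F\leftarrow F_1,\dots,F_m$, with $m\ge0$. Each premise is a pattern or an auxiliary symbol applied to rule variables. The head $F$ is an auxiliary symbol applied to rule variables, or $\bot$. A set of rules is thus a Datalog program. Its *width* is the largest number of variables in one rule.

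Let $G$ be a set of predicates over a finite nonempty set $V$ of variables. Saturation starts from $G$ and repeatedly applies the rules, with the rule variables ranging over $V$. The rules *refute* $G$ if they derive $\bot$.

**Definition 2.3.** A rule set *decides $T$ on $(\sigma,n)$* if, whenever $|V|\le n$ and $G$ has patterns in $\sigma$, it refutes $G$ exactly when $G$ is unsatisfiable. We call $T$ a *polynomial saturation theory* if there is a constant $k$ such that, for all $\sigma$ and $n$, some rule set of width at most $k$ and length polynomial in $\|\sigma\|+n$ decides $T$ on $(\sigma,n)$. It is *uniform* if these rule sets can be constructed in time polynomial in $\|\sigma\|+n$.

**Proposition 2.4** (after [LBC07]). *A polynomial saturation theory has polynomial-size SDPs. A uniform one has a polynomial-time SDP.*

*Proof.* Instantiate the rules over the variables of $G$. This gives polynomially many ground rules, say $L$, so saturation stops within $L$ rounds. For each fact $F$, let $t[F,0]$ be $b_F$ if $F\in G$ and false otherwise. Put
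$$t[F,i]=t[F,i-1]\ \vee \bigvee_{F\leftarrow F_1,\dots,F_m}\ \bigwedge_{j} t[F_j,i-1].$$
By induction, $t[F,i]$ accepts $G'$ exactly when $F$ is derived from $G'$ within $i$ rounds. So $t[\bot,L]$ is an SDP. ∎

## 3. From Symbolic Decision Procedures to Saturation

Our main result is the converse of Proposition 2.4.

**Theorem 3.1.** *A theory has polynomial-size SDPs if and only if it is a polynomial saturation theory. It has a polynomial-time SDP if and only if it is a uniform polynomial saturation theory.*

We derive this from a statement about arbitrary monotone circuits. A set $G$ over $V$ can be presented to a circuit over $K(\sigma,N)$ in two ways. An injection $x:V\to[N]$ gives a *copy* $x(G)$. A map $y:[N]\to V$ gives a *blow-up* $y^{-1}(G)$, in which each index plays the role of some variable of $G$.

**Theorem 3.2.** *Let $n,\ell\ge1$, $k\ge r$, $N=2^\ell$ and $\Lambda=2^{13}k^6n^4\ell^2$. Let $C$ be a monotone circuit over $K(\sigma,N)$, of depth $d$ and size*
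$$S\le (N/\Lambda)^{k+1}.$$
*In time polynomial in $\|\sigma\|$ and $N^k$, one can construct a rule set $\Pi$ of width at most $k$ with the following properties. For every $G$ over $\sigma$ and $V$ with $|V|\le n$:*

1. *If $\Pi$ refutes $G$, then $C$ accepts $y^{-1}(G)$ with probability at least $3/4$ over a uniform map $y:[N]\to V$.*
2. *If $\Pi$ does not refute $G$, then $C$ accepts $x(G)$ with probability at most $1/4$ over a uniform injection $x:V\to[N]$.*

*Moreover, $\Pi$ has $O(SN^{4k})$ rules, each with at most two premises, and it saturates within $O((d+1)k^3\ell^2)$ rounds.*

### 3.1 The Rule Set

Put $\tau=4k\ell$. Let $q$ be the least power of two with $q\ge4kn\tau$, and put $\lambda=2kqn$. Then $q<32k^2n\ell$. Since $S\ge1$ forces $\Lambda\le N$, we have
$$\lambda\ge32,\qquad 2\lambda^2\le\Lambda\le N. \tag{1}$$
In particular, $q$, $2k$ and $2n$ are at most $N$.

Identify $[N]$ with the field of order $N$, and fix a subset $Z$ of size $N/q$. Let $H$ be the set of the $N^{2k}$ polynomials of degree less than $2k$, and put $W_h=h^{-1}(Z)$. By interpolation, a uniform $h\in H$ satisfies
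$$\Pr[D\subseteq W_h]=q^{-|D|}\qquad\text{for all } D\subseteq[N] \text{ with } |D|\le 2k. \tag{2}$$

Figure 1 gives the rules. For $A\subseteq[N]$, the tuple $z_A$ consists of one rule variable $z_a$ for each $a\in A$, in increasing order of $a$.

> **Figure 1: The rule set $\Pi$.** Here $g$ ranges over the nodes of $C$, and $A$ over the subsets of $[N]$ of size at most $k$.
>
> 1. *Leaves.* If $g$ is the leaf for $R(a_1,\dots,a_m)$ and $A=\{a_1,\dots,a_m\}$:
> $$P_{g,A}(z_A)\leftarrow R(z_{a_1},\dots,z_{a_m}).$$
> If $g$ is the constant true, $P_{g,\emptyset}$ holds with no premises.
> 2. *Weakening.* For each $B\subseteq A$:
> $$U_{g,A}(z_A)\leftarrow P_{g,B}(z_B).$$
> 3. *Gates.* If $g=g'\wedge g''$:
> $$P_{g,A}(z_A)\leftarrow U_{g',A}(z_A),\ U_{g'',A}(z_A).$$
> If $g=g'\vee g''$, there are two rules, with one of these premises each.
> 4. *Test.* For each $h\in H$ and each nonempty $B\subseteq W_h\setminus A$ with $|A\cup B|\le k$:
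> $$Q_{g,A,h}(z_A)\leftarrow P_{g,A\cup B}(z_{A\cup B}).$$
> Derive $P_{g,A}(z_A)$ if $Q_{g,A,h}(z_A)$ holds for at least half of the $h\in H$.
> 5. *Contradiction.* If $g$ is the output node: $\bot\leftarrow P_{g,\emptyset}$.

Informally, $P_{g,A}(\bar v)$ says that node $g$ almost certainly accepts a random blow-up in which the indices $A$ play the roles $\bar v$. Steps 1–3 follow the circuit. Step 4 discards some indices when there are so many choices for them that a random blow-up will realize one. The indices occur only in the *names* of the symbols, so the rules treat all variables of $G$ alike.

#### 3.1.1 Complexity of $\Pi$

The condition "at least half" is one output of Batcher's sorting network [Bat68] on $|H|$ wires, which has depth $O(k^2\ell^2)$. We give each wire segment an auxiliary symbol with arguments $z_A$. A comparator computes an AND and an OR, so it becomes three rules.

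Every rule then has at most $k$ variables and two premises. There are at most $2SN^k$ pairs $(g,A)$, and each contributes $O(N^{3k})$ rules. They can be listed within the stated time.

The rules are acyclic, because $P_{g,A}$ depends only on earlier nodes and on the symbols $P_{g,A'}$ with $A'\supsetneq A$. A chain of dependencies visits at most $d+1$ nodes, and at most $k$ tests at each node. This gives the bound on the number of rounds.

### 3.2 Correctness

Fix $G$ and $V$. A *labelling* is a partial map $s$ from $[N]$ to $V$ with at most $k$ indices in its domain. We regard maps as sets of pairs. Let $L_g$ be the set of labellings $s$ such that $P_{g,\operatorname{dom}s}$ is derived with the values of $s$ as its arguments.

A labelling $s$ *passes the test at $g$* if, for at least half of the $h\in H$, there is a labelling $s'\in L_g$ with $s'\supsetneq s$ and $\operatorname{dom}(s'\setminus s)\subseteq W_h$. Step 4 adds exactly these labellings to $L_g$.

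We need three lemmas. The first is a standard second-moment bound.

**Lemma 3.3.** *Let $0<p\le1$, and let $B$ and $W$ be random subsets of a finite set. Suppose that $|B|\le k$ always, that $\Pr[D\subseteq B]\le(p/2k)^{|D|}$ for every $D$, and that $\Pr[D\subseteq W]=p^{|D|}$ whenever $|D|\le2k$. Then, with probability at least $1/2$, $W$ contains a set in the support of $B$.*

*Proof.* Let $\mu$ be the distribution of $B$, and put $Y=\sum_B\mu(B)\,p^{-|B|}\,\mathbf 1[B\subseteq W]$. Then $\mathbb E Y=1$. For independent $B,B'\sim\mu$,
$$\mathbb E Y^2=\mathbb E\,p^{-|B\cap B'|}\le \mathbb E_B\sum_{D\subseteq B}p^{-|D|}\Pr[D\subseteq B']\le\Big(1+\frac1{2k}\Big)^k<2.$$
By Cauchy–Schwarz, $\Pr[Y>0]\ge(\mathbb EY)^2/\mathbb EY^2>1/2$. ∎

The second lemma shows that the test is almost never wrong. Variants of its last step appear in [LMMPZ22, dRV25].

**Lemma 3.4.** *Suppose that $s$ passes the test at $g$. Let $y:[N]\to V$ be uniform subject to $s\subseteq y$. With probability at least $1-2^{-\tau}$, $y$ contains a member of $L_g$ that properly extends $s$.*

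*Proof.* Call $h$ *good* if it has an extension $s'$ as in the test. Choose one such extension and put $u_h=s'\setminus s$. This is a subset of $X=([N]\setminus\operatorname{dom}s)\times V$.

Put $p=1/(n\tau)$, and choose $h$ uniformly among the good polynomials. A nonempty set $D\subseteq X$ can lie in $u_h$ only if $D$ is a labelling and $\operatorname{dom}D\subseteq W_h$. At least half of the polynomials are good, so (2) gives
$$\Pr[D\subseteq u_h]\le 2q^{-|D|}\le(2/q)^{|D|}\le(p/2k)^{|D|}.$$
By Lemma 3.3, a set that includes each pair of $X$ independently with probability $p$ contains some $u_h$ with probability at least $1/2$.

Let $W$ be the union of $\tau$ independent sets of this kind. It contains some $u_h$ with probability at least $1-2^{-\tau}$. It includes each pair independently, with probability at most $p\tau=1/n$.

Now take the indices $a\notin\operatorname{dom}s$ one at a time, and replace the row $W\cap(\{a\}\times V)$ by the single pair $(a,y(a))$. Condition on all the other rows. Each $u_h$ has at most one pair in row $a$. So the event that some $u_h$ is contained is either certain, or says that row $a$ meets a fixed set $\{a\}\times V_0$. The latter has probability at most $|V_0|/n$ before the replacement, and $|V_0|/|V|\ge|V_0|/n$ after it.

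No replacement lowers the probability, and the final set is $y\setminus s$. ∎

The third lemma shows that the test leaves few minimal labellings.

**Lemma 3.5.** *For each $j\le k$, at most $\lambda^j$ of the inclusion-minimal members of $L_g$ have size $j$.*

*Proof.* Let $M$ be the set of these members, and suppose that $|M|>\lambda^j$. For a set $u$ of pairs, put $M_u=\{s\in M:u\subseteq s\}$. Choose an inclusion-maximal $u$ with
$$|M_u|\ge\lambda^{-|u|}|M|.$$
One exists because the empty set qualifies. As $M_u$ is nonempty, $u$ is a labelling with $|u|\le j$. Hence $|M_u|>1$, and so $|u|<j$.

Let $s$ be uniform in $M_u$. By maximality, every set $e$ of pairs satisfies $\Pr[e\subseteq s\setminus u]\le\lambda^{-|e|}$. Summing over the maps $e:D\to V$ gives, for every $D\subseteq[N]$,
$$\Pr[D\subseteq\operatorname{dom}(s\setminus u)]\le(n/\lambda)^{|D|}=(2kq)^{-|D|}.$$
Apply Lemma 3.3 with $p=1/q$ and $W=W_h$, using (2). For at least half of the $h$, the set $W_h$ contains $\operatorname{dom}(s\setminus u)$ for some $s\in M_u$. So $u$ passes the test, and $u\in L_g$. This contradicts the minimality of the members of $M_u$. ∎

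We can now prove the two theorems.

*Proof of Theorem 3.2(1).* Say that $y$ *fails at $(g,s)$* if $s$ passes the test at $g$ and $s\subseteq y$, but $y$ contains no proper extension of $s$ in $L_g$. For each domain $A$, exactly one labelling with domain $A$ lies in $y$. By Lemma 3.4, the probability that $y$ fails anywhere is therefore at most
$$S\cdot2N^k\cdot2^{-\tau}\le2N^{2k+1}N^{-4k}\le\tfrac14.$$

Suppose that $y$ fails nowhere. We claim that node $g$ accepts $y^{-1}(G)$ whenever some $s\in L_g$ lies in $y$. Use induction on $g$ in topological order and, for fixed $g$, on decreasing $|s|$. There are three ways in which $s$ can have been derived.

- *By a leaf rule.* Either $g$ is the constant true, or $g$ is the leaf for $R(\bar a)$ and $R(y(\bar a))=R(s(\bar a))\in G$. In both cases $g$ accepts.
- *By a gate rule.* Each input of $g$ used in the rule has a restriction of $s$ among its labellings. Those inputs accept by induction, so $g$ accepts.
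- *By the test.* Then $y$ contains a larger member of $L_g$, and induction applies.

If $\Pi$ refutes $G$, the empty labelling belongs to the output node. The claim then shows that $C$ accepts $y^{-1}(G)$. ∎

*Proof of Theorem 3.2(2).* Put $\pi=\{(x(v),v):v\in V\}$, a partial map from $[N]$ to $V$. Since $|V|\le N/2$, a fixed set of $j$ pairs lies in $\pi$ with probability at most $(2/N)^j$.

Say that a gate $g=g'\wedge g''$ *overflows* if $\pi$ contains minimal members $s'\in L_{g'}$ and $s''\in L_{g''}$ with $|s'\cup s''|>k$. By Lemma 3.5, each node has at most $2\lambda^k$ minimal labellings. By (1), the probability that some gate overflows is at most
$$S\cdot4\lambda^{2k}\Big(\frac2N\Big)^{k+1}=\frac4{\lambda^2}\cdot S\Big(\frac{2\lambda^2}N\Big)^{k+1}\le\frac4{\lambda^2}.$$

Suppose that no gate overflows. We claim that if node $g$ accepts $x(G)$, then $\pi$ contains a member of $L_g$. The proof is by induction on $g$.

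- *Leaves.* The constant true has the empty labelling. If the leaf for $R(\bar a)$ accepts, then $R(\pi(\bar a))\in G$. So the restriction of $\pi$ to $\bar a$ is in $L_g$.
- *OR gates.* A labelling of an accepting input belongs to $L_g$, by steps 2 and 3.
- *AND gates.* By induction, $\pi$ contains members $s'\in L_{g'}$ and $s''\in L_{g''}$, which we may take to be minimal. Their union lies in $\pi$, so it is a partial map. It has size at most $k$, because $g$ does not overflow. Steps 2 and 3 put it in $L_g$.

If $\Pi$ does not refute $G$, every minimal labelling of the output node is nonempty. By Lemma 3.5 and (1), $\pi$ contains one of them with probability at most
$$\sum_{j\ge1}(2\lambda/N)^j\le\sum_{j\ge1}\lambda^{-j}\le2/\lambda.$$
Hence $C$ accepts $x(G)$ with probability at most $4/\lambda^2+2/\lambda<1/4$. ∎

*Proof of Theorem 3.1.* Proposition 2.4 gives one direction. For the other, suppose that $T$ has polynomial-size SDPs. Then there is an integer $c$, depending only on $T$, such that $K(\sigma,N)$ has an SDP of size at most $N^c$ whenever $N\ge\max(\|\sigma\|,2)$.

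Put $k=\max(r,2c)$. Choose $N_0\ge2$ such that $2^{13}k^6\log_2^2N\le N^{1/4}$ for all $N\ge N_0$. Given $\sigma$ and $n$, let $N$ be the least power of two that is at least $\max(\|\sigma\|,n^{16},N_0)$. Then $\Lambda\le\sqrt N$, so $N^c\le(N/\Lambda)^{k+1}$. Apply Theorem 3.2 to the SDP $C$ for $K(\sigma,N)$. The resulting rule set $\Pi$ has width at most $k$ and length polynomial in $\|\sigma\|+n$.

If $G$ is satisfiable, then so is every $y^{-1}(G)$, by Proposition 2.1. So $C$ rejects all of them, and by part (1) $\Pi$ does not refute $G$. If $G$ is unsatisfiable, then so is every $x(G)$. So $C$ accepts all of them, and by part (2) $\Pi$ refutes $G$.

Finally, if $C$ can be constructed in polynomial time, then so can $\Pi$. ∎

### 3.3 One Rule Set with a Counter

A *rule set with a counter* has a second sort of rule variable, ranging over $\{0,\dots,n\}$, where $n=|V|$. Its premises may use $\mathit{first}(i)$, $\mathit{last}(i)$ and $\mathit{succ}(i,j)$. Nothing relates the counter values to the elements of $V$, and the rules have no order on $V$.

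**Theorem 3.6.** *A theory with finitely many patterns has a polynomial-time SDP if and only if one finite rule set with a counter refutes exactly its unsatisfiable sets.*

*Proof.* A finite rule set with a counter has polynomially many ground instances. So the proof of Proposition 2.4 gives an SDP in polynomial time.

Conversely, the proof of Theorem 3.1 gives constants $k,c$ and an algorithm that builds a rule set $\Pi_n$ for $n$ variables in time $(n+1)^c$. Name the auxiliary symbols of $\Pi_n$ by tuples in $\{0,\dots,n\}^c$, and rename the variables of each rule into $z_1,\dots,z_k$.

The *shape* of a rule is what remains when the names of its auxiliary symbols are erased. Each rule has at most two premises and all arities are at most $k$. So the shapes come from a finite list that does not depend on $n$.

For a shape $\theta$, let $\mathit{Rule}_\theta$ be the relation on counter tuples that lists the names for which a rule of shape $\theta$ belongs to $\Pi_n$. This relation is decidable in time polynomial in $n$. Every such relation is definable by finitely many rules over $\mathit{first}$, $\mathit{last}$ and $\mathit{succ}$, by the standard simulation of Turing machines in Datalog [DEGV01]. Include these defining rules.

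For each $j\le k$, introduce one symbol $\mathit{Aux}_j(\bar\imath;z_1,\dots,z_j)$. For each shape $\theta$, write a single rule of that shape. It uses $\mathit{Aux}$ in place of the auxiliary symbols, and has $\mathit{Rule}_\theta$ as an extra premise on their names. By induction on derivations, this finite rule set derives $\mathit{Aux}_j(\bar\imath;\bar v)$ exactly when $\Pi_n$ derives the symbol named $\bar\imath$ at $\bar v$. The same holds for $\bot$. ∎

**Corollary 3.7.** *Let $\mathcal C$ be a class of finite structures over a finite relational signature, closed under homomorphisms. Then $\mathcal C$ has monotone circuits constructible in polynomial time if and only if it is definable in Datalog with a counter. In that case it is definable in fixed-point logic with counting.*

*Proof.* Read "unsatisfiable" as "in $\mathcal C$". Proposition 2.1 then holds by assumption, and the proofs above use nothing else about the theory. Fixed-point logic with counting has least fixed points and an ordered number sort $\{0,\dots,n\}$, so it can run the program. ∎

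**Example 3.8.** Let $R(u,v,w)$ mean $u>\min(v,w)$ over the rationals. Bodirsky and Kára [BK10] proved that no Datalog program decides this theory. With a counter, three rules suffice:
$$
\begin{aligned}
D(i,u)&\leftarrow \mathit{first}(i),\\
D(j,u)&\leftarrow \mathit{succ}(i,j),\ R(u,v,w),\ D(i,v),\ D(i,w),\\
\bot&\leftarrow \mathit{last}(i),\ D(i,u).
\end{aligned}
$$
In any solution, $D(i,u)$ implies that at least $i$ variables are smaller than $u$. So a satisfiable set is not refuted. Conversely, $D(i+1,u)$ implies $D(i,u)$, by induction on $i$. If $\bot$ is not derived, we therefore get a solution by assigning to each $u$ the largest $i$ with $D(i,u)$.

This theory has a polynomial-time SDP, so the counter cannot be dropped from Theorem 3.6.

## 4. Theories with Small Models

For many theories, the existence of an SDP reduces to a condition that mentions neither circuits nor rules.

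Let $G$ and $G'$ be sets of predicates over $V$ and $V'$. A *$k$-strategy* from $G$ to $G'$ is a nonempty family of partial maps from $V$ to $V'$, each of size at most $k$, such that:

- each map sends the predicates of $G$ within its domain into $G'$;
- the family is closed under restriction;
- each map of size less than $k$ extends, within the family, to any further variable.

**Lemma 4.1** (Kolaitis and Vardi [KV95]). *If there is a $k$-strategy from $G$ to $G'$, then every rule set of width at most $k$ that refutes $G$ also refutes $G'$.*

*Proof.* We show by induction that if $F(\bar v)$ is derived from $G$, and a map $f$ of the strategy is defined on $\bar v$, then $F(f(\bar v))$ is derived from $G'$. For predicates of $G$, this holds by definition. For a rule instance, restrict $f$ to $\bar v$, extend it to the at most $k$ variables of the instance, and apply induction to the premises. For $\bot$, take the empty map. ∎

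Together with Theorem 3.2, this recovers a lower bound that is essentially the lifting theorem of [GGKS20, dRV25].

**Corollary 4.2.** *Let $G$ be unsatisfiable and $G'$ satisfiable, both over $\sigma$ and with at most $n$ variables. Suppose that there is a $k$-strategy from $G$ to $G'$, where $k\ge r$. Then, with $N$ and $\Lambda$ as in Theorem 3.2, every SDP for $K(\sigma,N)$ has size greater than $(N/\Lambda)^{k+1}$.*

*Proof.* Otherwise Theorem 3.2 gives a rule set of width at most $k$ that refutes $G$ but not $G'$. ∎

Say that $T$ has *small models* if, in time polynomial in $\|\sigma\|+n$, one can construct a satisfiable set $M_{\sigma,n}$ to which every satisfiable set over $\sigma$ with at most $n$ variables has a homomorphism. The theory of a finite structure has small models. So does the theory of any finitely many relations definable in $(\mathbb Q,<)$: take the predicates that are true on $\{1,\dots,n\}$. Such theories need not be convex.

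**Theorem 4.3.** *For a theory with small models, the following are equivalent.*

1. *It has polynomial-size SDPs.*
2. *It has a polynomial-time SDP.*
3. *For some $k$, no unsatisfiable set has a $k$-strategy to a satisfiable set.*

*Proof.* Clearly (2) implies (1). Theorem 3.1 and Lemma 4.1 show that (1) implies (3).

Assume (3). Let $G$ have $n$ variables and patterns in $\sigma$, and put $M=M_{\sigma,n}$. A subset $G'\subseteq G$ is satisfiable exactly when it has a $k$-strategy to $M$. One direction is (3). For the other, take the restrictions of a homomorphism to $M$.

Consider the partial maps $f$ of size at most $k$ from the variables of $G$ to those of $M$. *Eliminate* $f$ if one of the following holds:

- $f$ sends a predicate of $G'$ outside $M$;
- some restriction of $f$ is eliminated;
- $|f|<k$ and, for some further variable, all extensions of $f$ to that variable are eliminated.

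No member of a strategy is ever eliminated. If the empty map survives, the surviving maps form a strategy. So $G'$ is unsatisfiable exactly when the empty map is eliminated. These conditions are polynomially many ground rules, and the proof of Proposition 2.4 turns them into an SDP. ∎

**Example 4.4.** Let $X(u,v,w)$ say that two of three rationals are equal and smaller than the third. Satisfiability for $X$ is decidable in polynomial time, but is not definable in fixed-point logic with counting [BR23]. By Corollary 3.7, the theory has no polynomial-time SDP. By Theorem 4.3, it has no polynomial-size SDPs either.

**Remark 4.5.** Without small models, condition (3) is not sufficient. Take monotone functions $f_m$ on $m$ bits that need superpolynomial monotone circuits [Raz85]. Introduce unary patterns $R_{m,1},\dots,R_{m,m}$. For each set $I$ accepted by $f_m$, add the axiom that some $R_{m,i}$ with $i\in I$ is empty.

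Satisfiability then depends only on which patterns occur, so (3) holds with $k=1$. Yet an SDP for $\{R_{m,1}(v),\dots,R_{m,m}(v)\}$ computes $f_m$. The bound on the *number* of rules in Theorem 3.1 is therefore essential, and it does not follow from a bound on width.

## 5. Symbolic Decision Procedures with Numeric Values

A dynamic program may keep numbers, such as path lengths, at its internal nodes. This is modelled by the *monotone real circuits* of Pudlák [Pud97]. Their leaves and output are $0$ or $1$, and each gate computes an arbitrary nondecreasing function $\mathbb R^2\to\mathbb R$.

A *numeric rule set* is an acyclic rule set in which each rule applies a nondecreasing function to the values of its premises. A predicate has value $1$ if it is in $G$, and $0$ otherwise. The value of an auxiliary fact is the maximum over the rule instances with that head, or $-\infty$ if there are none. The rule set refutes $G$ if $\bot$ has value at least $1$.

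**Theorem 5.1.** *Theorem 3.2 holds for monotone real circuits and numeric rule sets. The rules use only the gate functions of $C$, together with $\min$, $\max$, the identity and constants.*

*Proof.* Make three changes to Figure 1. Each leaf also gets the rule $P_{g,\emptyset}\leftarrow0$. A gate with function $\varphi$ gets the rule $P_{g,A}\leftarrow\varphi(U_{g',A},U_{g'',A})$. The comparators compute $\min$ and $\max$. All facts $P_{g,\emptyset}$ and $U_{g,A}$ then have finite values.

Let $\nu_g(s)$ be the value of $P_{g,\operatorname{dom}s}$ at $s$. The test gives $s$ the largest value $t$ such that, for at least half of the $h$, some $s'\supsetneq s$ with $\operatorname{dom}(s'\setminus s)\subseteq W_h$ has $\nu_g(s')\ge t$.

For part (1), whenever this $t$ is finite, apply Lemma 3.4 with $\{s':\nu_g(s')\ge t\}$ in place of $L_g$. There is still only one failure event for each pair $(g,s)$, so the union bound is unchanged. If $y$ fails nowhere, the same induction shows that $\nu_g(s)$ is at most the value of $g$ on $y^{-1}(G)$, for every $s\subseteq y$. This proves (1).

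For part (2), call $s$ *strict at $g$* if $\nu_g(s)>\nu_g(u)$ for all $u\subsetneq s$. At most $\lambda^j$ strict labellings have size $j$. Otherwise, run the proof of Lemma 3.5 with $M$ the set of these labellings. It produces $u$ with $|u|<j$ and $\nu_g(u)\ge\min_{s\in M_u}\nu_g(s)$, so the minimizer is not strict.

Define overflow at every gate as before, with strict labellings in place of minimal ones. The probability bound is unchanged. If no gate overflows, we claim that the value of $g$ on $x(G)$ is at most $\max_{s\subseteq\pi}\nu_g(s)$. This is immediate at the leaves. At a gate, choose inclusion-minimal maximizers $s',s''\subseteq\pi$ for the two inputs. They are strict, so $|s'\cup s''|\le k$, and
$$\nu_g(s'\cup s'')\ge\varphi(\nu_{g'}(s'),\nu_{g''}(s'')).$$
The claim follows by induction, since $\varphi$ is nondecreasing.

Suppose now that $C$ accepts $x(G)$, while the empty labelling has value below $1$ at the output. Unless some gate overflows, $\pi$ contains a nonempty strict labelling of the output node. The total probability is again at most $4/\lambda^2+2/\lambda$. ∎

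The induction in Lemma 4.1 also shows that the value of a fact over $G$ is at most that of its image over $G'$. So polynomial-size numeric SDPs imply condition (3) of Theorem 4.3. For a theory with small models, they therefore exist only when an ordinary polynomial-time SDP exists.

## 6. Conclusions and Future Work

We have shown that symbolic execution of inference rules, the method of [LBC07], is complete once auxiliary predicates and a dependence on the number of variables are allowed. Every theory with an efficient SDP has one of this form. The result concerns polynomial growth rates, and the rule sets produced by the proof are far too large for direct use.

Three questions remain open.

- Our translation obtains rules for $n$ variables from an SDP on a fixed power of $n$ variables. How far can this loss be reduced?
- For which natural classes of infinite-domain theories can the counter be replaced by nested least and greatest fixed points?
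- By [BKNW09], Theorem 3.1 also describes the theories that have small CNF encodings in which unit propagation finds every conflict. Which theories have small encodings in which every conflict merely has a short resolution refutation?
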